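\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Smin}{S^{\mathrm{min}}}
\newcommand{\tube}{\hat{\Lambda}}

\title[A short proof of the folding criterion]{Split degenerate superelliptic curves: a short proof of the folding criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime $p$ and a discretely valued field $K$ containing a primitive $p$th root of unity. A set $S$ made up of $g+1$ pairs of points of $\proj_K^1$ determines $g+1$ subgroups of order $p$ in $\PGL_2(K)$, and one wants to know when these give rise to the uniformization of a superelliptic curve of genus $(p-1)g$. Yelton proved that this happens precisely when operations called foldings lead from $S$ to a so-called optimal set. We give a short, self-contained proof, valid for every $p$ and every residue characteristic. Both implications, as well as the accompanying statement about orbits, come from a single inequality for distances to the axes which join the pairs in the Berkovich projective line.
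\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a criterion for constructing, by non-archimedean uniformization, \textit{superelliptic curves}: cyclic covers $y^p = f(x)$ of the projective line whose degree $p$ is prime. We work over a field $K$ which carries a discrete valuation $v : K^\times \to \zz$ and contains a primitive $p$th root of unity. The residue characteristic is arbitrary. We write $\proj_K^1 = K \cup \{\infty\}$ and fix an integer $g \geq 1$.

\subsection{Schottky groups attached to pairs of points}

An element of $\PGL_2(K)$ is \emph{loxodromic} if the eigenvalues of a matrix representing it have different valuations. A finitely generated subgroup whose nontrivial elements are all loxodromic is called \emph{Schottky}. By Mumford's theory \cite{mumford}, Schottky groups uniformize the curves with split degenerate reduction. Those which uniformize superelliptic curves were described in \cite[Chapter IX]{gvdp} for $p = 2$ and in \cite{vansteen} for general $p$; they arise from the following construction.

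\begin{dfn} \label{dfn groups}
A \emph{paired set} $S$ is a family of $2$-element subsets $\{a_i, b_i\} \subset \proj_K^1$ for $0 \leq i \leq g$. Given a choice of elements $s_i \in \PGL_2(K)$ of order $p$ fixing $a_i$ and $b_i$, its \emph{associated groups} are
\[
\Gamma_0 = \langle s_0, \dots, s_g \rangle, \qquad \Gamma = \langle s_0^{k-1} s_i s_0^{-k} \mid 0 \leq i \leq g, \ 1 \leq k \leq p-1 \rangle.
\]
We call $S$, with these generators, \emph{superelliptic} if $\Gamma$ is Schottky and no $g$ elements generate $\Gamma_0$. A $(2g+2)$-element subset of $\proj_K^1$ is ($p$-)\emph{superelliptic} if some pairing and generators make it so.
\end{dfn}

\subsection{The main result}

The construction raises the following question, which goes back to \cite[p.~279]{gvdp}.

\begin{question} \label{question}
Which subsets of $\proj_K^1$ are superelliptic?
\end{question}

For $p = 2$ and residue characteristic different from $2$, sufficient conditions were given by Gerritzen and van der Put \cite[\S IX.2.5]{gvdp} and by Kadziela \cite[Theorem 5.7]{kadziela}. In the same setting, van der Put and Top \cite[\S7]{vdpt} have recently proved that being \emph{restricted} is sufficient, and they note that the question can be decided by an algorithm. The general answer is due to Yelton \cite[Theorem 3.13]{yelton}: a set is superelliptic if and only if a sequence of \emph{foldings} links it to an \emph{optimal} set, and the reduced convex hull of that optimal set meets each $\Gamma$-orbit at most once. This is Theorem \ref{thm main} below. We know of no earlier proof in this generality other than Yelton's.

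That proof is organized around the reduced convex hull. It determines the vertices and components of the hull from cluster data, follows the vertices through a folding, and produces foldings from overlapping paths \cite[Propositions 3.4, 3.9, 3.11]{yelton}. It then estimates by induction how far a word in the $s_i$ pushes a point from the hull, and ends with a case analysis of rotations and inverses of the word \cite[Lemmas 3.15, 3.16, 3.18]{yelton}.

We avoid these steps by measuring distances to the \emph{axes} joining the pairs, which, unlike the hull, are moved rigidly by a folding. The effect of a power of $s_j$ on such distances obeys a sign rule (Lemma \ref{lemma sign}) which is just the triangle inequality with its case of equality. Applied to an axis, the rule shows that a superelliptic set is optimal once the sum of the distances between its axes is minimal. Applied to a point, it shows that for an optimal set the sum of the distances to the axes satisfies a maximum principle (Lemma \ref{lemma peak}). The converse implication and the statement about orbits then follow by looking at the largest term of a finite sequence.

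The theorem, its definitions, and the plan of folding until distances stop decreasing are Yelton's. So are the short arguments for Lemmas \ref{lemma groups}(b) and \ref{lemma invariance}, and the \emph{clashes} used below are a coordinate-free form of the test in \cite[Proposition 4.6]{yelton}. More broadly, minimizing a complexity over generating sets in order to rule out cancellation is Nielsen's method; see \cite{weidmann, conder, markowitz} for versions on trees. We use no result from these works.

\subsection{Outline of the paper}

In \S\ref{sec 2} we collect standard facts about the Berkovich projective line and the groups $\Gamma$ and $\Gamma_0$. In \S\ref{sec hull} and \S\ref{sec folding} we recall the definitions needed to state the theorem. The statement and its proof are in \S\ref{sec optimal}.

\section{Preliminaries on the Berkovich projective line} \label{sec 2}

Extend $v$ to an algebraic closure of $K$, let $\cc_K$ be the completion, and put $r = \frac{v(p)}{p-1}$. Every primitive $p$th root of unity $\zeta$ satisfies $v(\zeta - 1) = r$.

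\subsection{The tree of discs}

Let $\Hyp$ be the set of points of Type II and III of the Berkovich projective line. These are the discs $D(c, \rho) = \{z \in \cc_K \mid v(z - c) \geq \rho\}$ with $c \in \cc_K$ and $\rho \in \rr$, and they carry the metric
\[
\delta\big(D(c, \rho), D(c', \rho')\big) = \rho + \rho' - 2\min\{\rho, \rho', v(c - c')\}.
\]
We take the following from \cite[Chapter 2]{br}. The space $\Hyp$ is a real tree, and each point of $\cc_K \cup \{\infty\}$ determines an end of it. The group $\PGL_2(\cc_K)$ acts on $\Hyp$ by isometries, compatibly with its action on these ends, and an affine map sends each disc to its image. The ray from a disc to $\infty$ consists of the discs containing it. The line joining two distinct ends $a, b$ is called the \emph{axis} $\Lambda_{a, b}$. It consists of all discs $D(a, \rho)$ if $b = \infty$, and of the discs $D(a, \rho)$ and $D(b, \rho)$ with $\rho \geq v(a - b)$ if $a, b \neq \infty$.

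We write $[x, y]$ for the segment joining $x, y \in \Hyp$, and we use two basic properties of real trees (see \cite[Chapter 2]{chiswell}). First, the distance between two closed subtrees is attained; if they are disjoint, it is attained along a unique segment, their \emph{bridge}. Second, let $F$ be a closed subtree and let $U$ be a \emph{branch} of $F$, meaning a connected component of $\Hyp \smallsetminus F$. All points of $U$ have the same nearest point $w \in F$, the \emph{root} of $U$, and $U$ is a component of $\Hyp \smallsetminus \{w\}$. Thus for $x \in U$ and $y \in \Hyp$, the segments $[w, x]$ and $[w, y]$ overlap (in more than a point) exactly when $y \in U$. Equivalently,
\begin{equation} \label{eq triangle}
\delta(x, y) \leq \delta(x, w) + \delta(w, y), \quad \text{with strict inequality if and only if } y \in U.
\end{equation}

\subsection{Fixed points of automorphisms}

\begin{prop} \label{prop standard}
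The following hold.
\begin{enumerate}[(a)]
\item An element of $\PGL_2(K)$ is loxodromic if and only if it has no fixed point in $\Hyp$.
\item If an element of order $p$ fixes distinct points $a, b \in \proj_K^1$, then its fixed set in $\Hyp$ is $\{x \mid \delta(x, \Lambda_{a, b}) \leq r\}$.
\item The distance between two axes with ends in $\proj_K^1$ is an integer.
\end{enumerate}
\end{prop}

\begin{proof}
Every element is conjugate over $\cc_K$ to $z \mapsto z + 1$ or to some $z \mapsto uz$. The first map is not loxodromic and fixes $D(0, 0)$. The second fixes $D(c, \rho)$ if and only if $v(u) = 0$ and $\rho - v(c) \leq v(u - 1)$. This gives (a). It also gives (b), because the distance from $D(c, \rho)$ to $\Lambda_{0, \infty}$ is $\max\{0, \rho - v(c)\}$. For (c), move one axis to $\Lambda_{0, \infty}$ by an element of $\PGL_2(K)$, and let the other become $\Lambda_{a, b}$. Their distance is $0$ if they share an end and $\max\{0, v(a - b) - v(a)\}$ otherwise.
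\end{proof}

\subsection{Sets clustered in separated pairs}

Given a paired set $S$, put $\Lambda_i = \Lambda_{a_i, b_i}$ and $\tube_i = \{x \in \Hyp \mid \delta(x, \Lambda_i) \leq r\}$. The closed subtree $\tube_i$ is the fixed set of every nontrivial power of $s_i$.

\begin{dfn}
The paired set $S$ is \emph{clustered in $r$-separated pairs}, or briefly \emph{separated}, if the subtrees $\tube_i$ are pairwise disjoint; that is, if $\delta(\Lambda_i, \Lambda_j) > 2r$ for $i \neq j$.
\end{dfn}

Axes with a common end intersect, so a separated set has $2g + 2$ distinct points.

\begin{lemma} \label{lemma groups}
Let $S$ be a paired set with chosen generators $s_i$.
\begin{enumerate}[(a)]
\item The group $\Gamma$ consists of the values of the words in the $s_i$ whose exponent sum is divisible by $p$.
\item If $S$ is superelliptic, then it is separated.
\end{enumerate}
\end{lemma}

\begin{proof}
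The values in (a) form a group containing $\Gamma$. Each of them can be written as $s_{i_1} \cdots s_{i_N}$ with $p \mid N$, which equals $\gamma_{i_1, 1} \cdots \gamma_{i_N, N}$, where $\gamma_{i, k} = s_0^{k-1} s_i s_0^{-k}$. Every $\gamma_{i, k}$ lies in $\Gamma$, since it depends only on $k$ modulo $p$ and since $\gamma_{i, 1} \cdots \gamma_{i, p} = 1$. This proves (a).

If $S$ is superelliptic and $\tube_i$ meets $\tube_j$ for some $i \neq j$, then $s_i s_j^{-1} \in \Gamma$ has a fixed point in $\Hyp$ and so is trivial. But then $g$ elements generate $\Gamma_0$, a contradiction.
\end{proof}

\section{Group actions and distances to axes} \label{sec 3}

\subsection{Convex hulls and occupied branches} \label{sec hull}

Let $S$ be separated. Its \emph{convex hull} $\Sigma_S \subset \Hyp$ is the union of the lines joining points of $S$, which is also the smallest subtree containing every $\Lambda_i$. It has finitely many edges, each of which splits $S$ into two parts of the same parity. The \emph{reduced convex hull} $\Sigma_{S, 0}$ of \cite[Definition 3.2]{yelton} is the union of the closed edges for which this parity is even.

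An edge separates $a_i$ from $b_i$ exactly when it lies on $\Lambda_i$, and this happens for at most one $i$. So the odd edges are those lying on some $\Lambda_i$, and
\begin{equation} \label{eq hull}
\Sigma_{S, 0} \text{ is the closure of } \Sigma_S \smallsetminus (\Lambda_0 \cup \dots \cup \Lambda_g).
\end{equation}
Moreover, the $\Lambda_i$ are the components of the union of the closed odd edges, so a set has at most one separated pairing. By Lemma \ref{lemma groups}(b), no other pairing can make it superelliptic.

From now on, ``axis'' means one of the $\Lambda_i$. For each $j$, every axis other than $\Lambda_j$ lies in a single branch of $\tube_j$. We call a branch of $\tube_j$ \emph{occupied} if it contains an axis and \emph{vacant} otherwise. A vacant branch is disjoint from $\Sigma_S$, because its complement is a subtree containing all the axes.

\subsection{Foldings} \label{sec folding}

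Let $v_i \in \Lambda_i$ be the smallest disc containing $a_i$ and $b_i$ if both are finite, and the smallest disc containing $S \smallsetminus \{\infty\}$ otherwise.

\begin{dfn}[{\cite[Definition 3.5]{yelton}}] \label{dfn folding}
Let $S$ be separated, and let $i \neq j$ be such that a segment in $\Sigma_{S, 0}$ joins $v_i$ to $\Lambda_j$. Let $U$ be the branch of $\tube_j$ containing $\Lambda_i$, let $w$ be its root, and let $s = s_j^n$. The \emph{folding} $\phi_{i, j, n} : S \to S'$ replaces $\{a_l, b_l\}$ by $\{s(a_l), s(b_l)\}$ whenever $\Lambda_l \subset U$ and keeps the other pairs. It is \emph{bad} if $S'$ is not separated. It is \emph{good} if $S'$ is separated and
\begin{equation} \label{eq good}
[v_i, s(v_i)] \cap \Sigma_{S, 0} \text{ contains a segment having } w \text{ as an interior point.}
\end{equation}
\emph{Folding equivalence} is the equivalence relation on paired sets generated by all foldings.
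\end{dfn}

To compare notation with \cite{yelton}, note that the given segment contains no edge of $\Lambda_j$, so it is the bridge from $v_i$ to $\Lambda_j$. Its point at distance $r$ from $\Lambda_j$, there called $\tilde{v}$, is therefore $w$. The set $I_{i, j}$ of indices $l$ for which the ray from $w$ to $a_l$ overlaps $[w, v_i]$ is then $\{l \mid \Lambda_l \subset U\}$. As in the proofs of \cite{yelton}, the pairs of $S'$ are the images of those of $S$; see Remark \ref{rmk pairs}.

We match choices of generators for $S$ and for $S'$ by putting $s_l' = s s_l s^{-1}$ if $\Lambda_l \subset U$ and $s_l' = s_l$ otherwise.

\begin{lemma} \label{lemma invariance}
With generators matched in this way, folding equivalent sets have the same associated groups. In particular, if one of them is superelliptic, so is the other.
\end{lemma}

\begin{proof}
Since $s_j' = s_j$, each generator in either family is a word of exponent sum $1$ in the other family. So the groups $\Gamma_0$ agree, and by Lemma \ref{lemma groups}(a) so do the groups $\Gamma$.
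\end{proof}

\subsection{Optimal sets and the proof of the criterion} \label{sec optimal}

\begin{dfn}[{\cite[Definition 3.12]{yelton}}]
A separated set is \emph{optimal} if none of its foldings is good or bad.
\end{dfn}

\begin{thm}[Yelton] \label{thm main}
A set $S$ of $2g + 2$ points of $\proj_K^1$ which is clustered in $\frac{v(p)}{p-1}$-separated pairs is $p$-superelliptic if and only if it is folding equivalent to an optimal set $\Smin$.

For any such $\Smin$, each orbit of the group $\Gamma_0$ associated to $S$ meets $\Sigma_{\Smin}$ at most once. In particular, each orbit of $\Gamma$ meets $\Sigma_{\Smin, 0}$ at most once.
\end{thm}

We deduce the theorem from three lemmas, of which the second and third are applications of the first. They concern the sums
\[
\Phi(S) = \sum_{l < m} \delta(\Lambda_l, \Lambda_m) \qquad \text{and} \qquad h(x) = \sum_{l} \delta(x, \Lambda_l) \quad (x \in \Hyp).
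\]

\begin{lemma}[sign rule] \label{lemma sign}
Let $S$ be separated, let $U$ be a branch of $\tube_j$, and let $1 \neq s \in \langle s_j \rangle$. Then $sU$ is a different branch with the same root. If $A \subset U$ is a point or an axis, then
\[
\delta(sA, \Lambda_l) - \delta(A, \Lambda_l) \quad \text{is} \quad
\begin{cases}
\text{positive} & \text{if } \Lambda_l \subset U, \\
\text{negative} & \text{if } \Lambda_l \subset sU, \\
\text{zero} & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
As $s$ fixes $\tube_j$ pointwise, $sU$ is a branch with the same root $w$. Let $x \in U$. If $sU = U$, then $[w, x]$ and $[w, sx]$ overlap and $s$ fixes the overlap pointwise, although it fixes no point of $U$. So $sU \neq U$.

By (\ref{eq triangle}), both $\delta(x, y)$ and $\delta(sx, y)$ are at most $\delta(x, w) + \delta(w, y)$. The first is smaller than this bound exactly when $y \in U$, and the second exactly when $y \in sU$. Now take the minima, which are attained, over $x \in A$ and $y \in \Lambda_l$.
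\end{proof}

We say that $S$ has a \emph{clash} if, for some $j$, $U$ and $s$ as in Lemma \ref{lemma sign}, both $U$ and $sU$ are occupied.

\begin{lemma} \label{lemma clash}
A separated set $S$ is optimal if and only if it has no clash. If it has a clash, then some folding $S \to S'$ satisfies $\Phi(S') < \Phi(S)$.
\end{lemma}

\begin{proof}
Foldings with $s = 1$ are neither good nor bad, so consider a folding with $s \neq 1$. It can change the distance between two axes only if one lies in $U$ and the other does not. By Lemma \ref{lemma sign}, such a distance drops if the second axis lies in $sU$ and is unchanged otherwise. So if $sU$ is occupied, then $\Phi(S') < \Phi(S)$. If $sU$ is vacant, then no distance changes, so $S'$ is separated; also (\ref{eq good}) fails, since $[w, s(v_i)] \smallsetminus \{w\} \subset sU$ is disjoint from $\Sigma_S$. Hence a set with no clash is optimal.

Given a clash $(j, U, s)$, it remains to realize it by a folding which satisfies (\ref{eq good}) and is therefore good or bad. Let $w$ be the common root of $U$ and $sU$. After replacing $(U, s)$ by $(sU, s^{-1})$ if necessary, we may assume that the ray from $w$ to $\infty$ misses $U$. Choose an axis $\Lambda_i \subset U$ nearest to $\Lambda_j$. The bridge between them passes through $w$ and lies in $\Sigma_S \cap (U \cup \tube_j)$. By the choice of $i$, its interior meets no axis, so by (\ref{eq hull}) the bridge lies in $\Sigma_{S, 0}$. Let $x$ be its endpoint on $\Lambda_i$. The ray from $x$ to $\infty$ begins with $[x, w]$, so no disc on $\Lambda_i$ properly contains $x$. This forces $a_i, b_i \neq \infty$ and $x = v_i$. Thus the folding $\phi_{i, j, n}$ with $s_j^n = s$ is defined, and $[v_i, w] \subset \Sigma_{S, 0}$.

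In the same way, the bridge to $\Lambda_j$ from a nearest axis in $sU$ contains a segment $[w, y] \subset \Sigma_{S, 0}$ with $y \in sU$. This segment overlaps $[w, s(v_i)]$, which gives (\ref{eq good}).
\end{proof}

\begin{lemma}[maximum principle] \label{lemma peak}
Let $S$ be a separated set with no clash. Let $x \in \Hyp$, and let $1 \neq s \in \langle s_j \rangle$ and $1 \neq t \in \langle s_k \rangle$ with $j \neq k$.
\begin{enumerate}[(a)]
\item If $x \in \Sigma_S$ and $sx \neq x$, then $h(x) < h(sx)$.
\item In all cases, $h(x) < \max\{h(sx), h(tx)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ lies in an occupied branch $U$ of $\tube_j$, then $sU$ is vacant, and Lemma \ref{lemma sign} gives $h(x) < h(sx)$. This proves (a). For (b), we may assume by symmetry that $\delta(x, \tube_k) \leq \delta(x, \tube_j)$. The shortest path from $x$ to $\tube_k$ then misses $\tube_j$, so $x$ lies in the branch of $\tube_j$ occupied by $\Lambda_k$. Again $h(x) < h(sx)$.
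\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm main})]
Give $S$ its separated pairing, the only one that can be superelliptic, and fix any choice of generators.

Suppose that $S$ is superelliptic. By Proposition \ref{prop standard}(c), the values of $\Phi$ are nonnegative integers, so there is a set $\Smin$ minimizing $\Phi$ in the folding equivalence class of $S$. It is superelliptic by Lemma \ref{lemma invariance}, hence separated by Lemma \ref{lemma groups}(b). By Lemma \ref{lemma clash} it has no clash and is optimal.

Conversely, suppose that $S$ is folding equivalent to an optimal set $\Smin$. By Lemma \ref{lemma invariance} we may assume that $S = \Smin$, so that $S$ has no clash. The free product $G = \langle s_0 \rangle * \dots * \langle s_g \rangle$ acts on $\Hyp$ through its quotient $\Gamma_0$. Let $t_m \cdots t_1$ be a reduced word in $G$: each letter is a nontrivial element of a factor, and adjacent letters come from different factors. Given $x_0 \in \Hyp$, put $x_k = t_k x_{k-1}$. Lemma \ref{lemma peak}(b), applied at $x_k$ to $t_k^{-1}$ and $t_{k+1}$, gives
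\begin{equation} \label{eq peak}
h(x_k) < \max\{h(x_{k-1}), h(x_{k+1})\} \qquad \text{for } 0 < k < m.
\end{equation}

If $t_1$ and $t_m$ come from different factors, the word has no fixed point. Indeed, if $x_m = x_0$, then (\ref{eq peak}) holds for every $k$ modulo $m$, which is absurd when $h(x_k)$ is largest. Every element of $G$ is conjugate to such a word or to an element of a factor. So the only elements of $G$ with fixed points are the conjugates of powers of the $s_j$.

Since each factor acts faithfully, it follows that $G$ acts faithfully, and so $\Gamma_0 = G$. This group surjects onto $(\zz/p\zz)^{g+1}$, so no $g$ elements generate it. By Lemma \ref{lemma groups}(a), the group $\Gamma$ is the kernel of the exponent sum $G \to \zz/p\zz$, so it contains no conjugate of a nontrivial power of any $s_j$. Its nontrivial elements therefore have no fixed points, and they are loxodromic by Proposition \ref{prop standard}(a). Thus $S$ is superelliptic.

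Finally, suppose that two distinct points of $\Sigma_S$ lie in one $\Gamma_0$-orbit. Let $x_0$ be one of them, and let $t_m \cdots t_1$ be a shortest word carrying it to the other. This word is reduced, and $x_1 \neq x_0$ and $x_{m-1} \neq x_m$. Lemma \ref{lemma peak}(a) gives $h(x_0) < h(x_1)$ and $h(x_m) < h(x_{m-1})$. Together with (\ref{eq peak}), this says that the finite sequence $h(x_0), \dots, h(x_m)$ has no largest term, a contradiction.
\end{proof}

\begin{rmk}
The argument is effective. The proof of Lemma \ref{lemma clash} shows that every good folding lowers $\Phi$. Starting from a separated set $S$, at most $\Phi(S)$ good foldings can therefore be performed in succession. When none is left, either the current set is optimal and $S$ is superelliptic, or it has a bad folding and $S$ is not superelliptic, by Lemmas \ref{lemma invariance} and \ref{lemma groups}(b).
\end{rmk}

\begin{rmk} \label{rmk pairs}
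The convention that a folding carries the pairing with it is implicit in \cite[Proposition 3.8]{yelton}, and the theorem requires it. Take $p = 2$ and $K = \qq_5$, and let $S$ consist of the separated pairs $\{0, \infty\}$, $\{1, 6\}$, $\{-26, -31\}$. A folding by $z \mapsto -z$ turns the last pair into $\{26, 31\}$, whose axis meets that of $\{1, 6\}$. So $S$ is not superelliptic. Yet the six resulting points can be paired anew as $\{0, \infty\}$, $\{1, 26\}$, $\{6, 31\}$. This pairing is separated, and it is optimal because each $\tube_j$ has only one occupied branch.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{br} M.~Baker and R.~Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Mathematical Surveys and Monographs 159, American Mathematical Society, 2010.

\bibitem{chiswell} I.~Chiswell, \emph{Introduction to $\Lambda$-trees}, World Scientific, 2001.

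\bibitem{conder} M.~J.~Conder, \emph{Discrete and free two-generated subgroups of $\mathrm{SL}_2$ over non-archimedean local fields}, arXiv:1908.11114.

\bibitem{gvdp} L.~Gerritzen and M.~van der Put, \emph{Schottky groups and Mumford curves}, Lecture Notes in Mathematics 817, Springer, 1980.

\bibitem{kadziela} S.~Kadziela, \emph{Rigid analytic uniformization of hyperelliptic curves}, Ph.D. thesis, University of Illinois at Urbana--Champaign, 2007.

\bibitem{markowitz} A.~Markowitz, \emph{Recognition and constructive membership for purely hyperbolic groups acting on trees}, arXiv:2308.16359.

\bibitem{mumford} D.~Mumford, \emph{An analytic construction of degenerating curves over complete local rings}, Compositio Math. 24 (1972), 129--174.

\bibitem{vdpt} M.~van der Put and J.~Top, \emph{Whittaker groups and hyperelliptic curves}, arXiv:2605.22406.

\bibitem{vansteen} G.~van Steen, \emph{Galois coverings of the non-archimedean projective line}, Math. Z. 180 (1982), 217--224.

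\bibitem{weidmann} R.~Weidmann, \emph{The Nielsen method for groups acting on trees}, Proc. London Math. Soc. (3) 85 (2002), 93--118.

\bibitem{yelton} J.~Yelton, \emph{Branch points of split degenerate superelliptic curves I: construction of Schottky groups}, arXiv:2306.17823.

\end{thebibliography}

\end{document}
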